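\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp Cartan Covers and Bernstein Inequalities]
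{Sharp Cartan Covers and Bernstein Inequalities on Analytic Subsets of $\C^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an analytic map on the unit ball of $\C^d$ with $|F|\le1$. We show that if one sublevel set $\{|F|<e^{-h}\}$ has small $(2k+2)$-dimensional Hausdorff content, then for every $H\ge1$ the set $\{|F|<\exp(-Ch^{d-k}H)\}$ is covered, in a smaller ball, by $Ch^{d-k}e^{2kH}$ balls of radius $e^{-H}$. Both occurrences of $h^{d-k}$ are optimal. A multiparameter form of this Cartan estimate yields sharp doubling Bernstein inequalities on analytic sets of any dimension and codimension, singular points included. For $d=2$ this improves theorems of Goldstein, Schlag and Voda, and for $d\ge3$ it gives the extension they asked for.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A doubling Bernstein inequality compares the size of a function on two concentric balls. For the trace of a polynomial on an algebraic variety such inequalities were obtained by Fefferman and Narasimhan \cite{FN96} away from the singular points, and by Roytwarf and Yomdin \cite{RY97} uniformly up to them. Traces on graphs of analytic functions were studied by Coman and Poletsky \cite{CP07} and by Brudnyi \cite{Bru08}.

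Motivated by quasi-periodic Schr\"odinger operators, Goldstein, Schlag and Voda \cite{GSV} treated the trace of an analytic function $f_1$ on a possibly singular analytic curve $\{f_2=0\}\subset\C^2$. Their main tool is a Cartan estimate for the map $F=(f_1,f_2)$: if one sublevel set of $|F|$ is covered by a few small balls, then so are all the deeper ones. Their proof uses resultants, and they leave open its extension to $\C^d$, $d\ge3$, even for polynomials.

This paper goes beyond \cite{GSV} in three ways: (i) the dimension, the number of functions, and the dimension of the zero set are arbitrary; (ii) the covering hypothesis is replaced by a bound on Hausdorff content in the critical dimension; (iii) the estimates are optimal up to constant factors, which is new already in $\C^2$.

To state the results we need some notation. We write $\B_r=B(0,r)$ for open Euclidean balls and $\cD(z,r)$ for disks in $\C$. Throughout, $F=(f_1,\dots,f_m)$ is an analytic map from $\B_1\subset\C^d$ to $\C^m$, and
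\[
\cN_F(\eps)=\{z\in\B_1:|F(z)|<\eps\},\qquad \cE_F(h)=\cN_F(e^{-h})\cap\B_{3/4}.
\]
The constants $C,c>0$, and those implicit in $\lesssim$, depend only on $d$ and $m$.

\begin{defi}
(1) For $\cB\subset\C^d$ we write $\cB\in\Car_{d,k}(H,K)$ if $\cB$ is covered by at most $Ke^{2kH}$ balls of radius $e^{-H}$. The \emph{Hausdorff content} $\cH^s_\infty(\cB)$ is the infimum of $\sum r_j^s$ over all covers of $\cB$ by balls $B(a_j,r_j)$.

(2) The \emph{Bernstein exponent} of $f$ on a set $X$ is
\[
B_f(X,x,R)=\sup_{X\cap B(x,R)}\log|f|-\sup_{X\cap B(x,R/4)}\log|f|.
\]
We drop $X$ when it is the whole space, and put $B_f=\sup\{B_f(x,R):x\in\B_{1/4},\,R\le1/4\}$. The zero function has exponent $0$.

(3) If $Z$ is analytic of pure dimension $k$, then $\nu(Z;x,r)$ is the volume of $Z\cap B(x,r)$, counted with multiplicity, divided by the volume of a ball of radius $r$ in $\C^k$. For $k=0$ it is the number of points.
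\end{defi}

Fix $1\le q\le d$ and let $k=d-q$. Let $L_0=L_0(d,m)$ be a large constant. Our \emph{transversality condition} is that $|F|\le1$ and that, for some $L_0\le L\le h_1\le\dots\le h_q$,
\begin{equation}\label{eq:T}
\cH^{2(d-j+1)}_\infty\big(\cE_F(h_j)\big)\le e^{-L},\qquad j=1,\dots,q.
\end{equation}
We then set
\[
\mu=\frac{h_1}{L}\cdots\frac{h_q}{L},\qquad \rho=e^{-L/(40d)}.
\]

\begin{remark}
The essential condition is the one with $j=q$. It says that $\cE_F(h_q)$ is smaller than an analytic set of dimension $k+1$. The content of a subset of $\B_1$ decreases with the exponent, so this condition alone gives \eqref{eq:T} with $h_1=\dots=h_q$. The conditions with $j<q$ only serve to sharpen the bounds. On a first reading one may take $L=L_0$ and $h_1=\dots=h_q=h$, so that $\rho\simeq1$ and $\mu\simeq h^q$.
\end{remark}

\begin{thmx}\label{thm:A}
Assume \eqref{eq:T}. Let $p=k+1$ and $X=\{f_2=\dots=f_m=0\}$.
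\begin{enumerate}
\item If $X$ has dimension at least $p$ at a point $x\in\B_{1/2}$, then for $0<R\le1/2$
\[
B_{f_1}(X,x,R)\lesssim h_q+\mu+\mu\log^+(\rho/R).
\]
\item Let $\phi:\B_2\subset\C^p\to X\cap\B_{1/2}$ be analytic. Suppose that for some $\sigma>0$ and $\Lambda\ge1$ we have $\sigma|s-t|\le|\phi(s)-\phi(t)|\le\Lambda\sigma|s-t|$ on $\B_2$. Then
\[
B_{f_1\circ\phi}(s,R)\lesssim h_q+\Lambda^{2p}\mu\qquad\text{whenever } B(s,R)\subset\B_1 .
\]
If $p=1$, the bound $h_q+\mu$ holds for every injective $\phi$.
\end{enumerate}
\end{thmx}

When $m=q$, the dimension hypothesis in (1) holds at every point of $X$. For $p\ge2$ injectivity would not suffice in (2), as one sees from $F=z_1$ and $\phi(s)=\eps(s_1+(2s_2)^n,s_2)$.

Theorem~\ref{thm:A} rests on the following Cartan estimate for maps. Let $A$ be a random $q\times m$ matrix with independent rows, uniformly distributed in the ball of radius $d^{-1/2}$ in $\C^m$.

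\begin{thmx}\label{thm:B}
Assume \eqref{eq:T}. With probability at least $9/10$, the set $Z=\{AF=0\}\cap\B_{2/3}$ is empty or of pure dimension $k$, and the following statements hold.
\begin{enumerate}
\item The volume of $Z\cap\B_{3/5}$ is $\lesssim h_1\cdots h_q$, and $\nu(Z;x,\rho)\lesssim\mu$ for $x\in\B_{3/5}$.
\item For $z\in\B_{3/5}$,
\[
\log\frac1{|F(z)|}\lesssim h_q+\mu+\int_0^\rho\nu(Z;z,t)\frac{dt}t\lesssim h_q+\mu+\mu\log^+\frac{\rho}{\dist(z,Z)} .
\]
\item For every $H\ge1$,
\[
\cN_F\big(e^{-C(h_q+\mu H)}\big)\cap\B_{1/2}\in\Car_{d,k}(H,K),\qquad K\lesssim h_1\cdots h_q .
\]
\item Let $x\in\B_{1/2}$, $R\le\rho/2$, $0<\alpha\le2$ and $H\ge1$. Outside a set of $(2k+\alpha)$-dimensional content $\lesssim e^{-\alpha H}R^{2k+\alpha}$ we have, on $B(x,R)$,
\[
\log\frac1{|F|}\lesssim h_q+\mu\big(H+\alpha^{-1}+\log(\rho/R)\big).
\]
\end{enumerate}
\end{thmx}

If $m=q$, then $Z$ is the zero set of $F$, and (2) is a \L ojasiewicz inequality with explicit exponent and constant. Part (3) with $L=L_0$ and equal $h_j$ is the statement in the abstract.

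Next we specialize to the hypothesis of \cite{GSV}, now in any dimension:
\begin{equation}\label{eq:GSV}
\max_i|f_i|\le1,\qquad \cN_F(e^{-H_0})\cap\B_{1/2}\in\Car_{d,0}(H_1,K_1).
\end{equation}

\begin{thmx}\label{thm:C}
Assume \eqref{eq:GSV} with $H_0\ge H_1\ge C$ and $\log K_1\le H_1$. Put
\[
B_0=\max(1,B_{f_1},\dots,B_{f_m}),\qquad
\mu_0=\min\Big(B_0,\frac{H_0}{H_1}\Big)\Big(\frac{H_0}{H_1}\Big)^{d-1}.
\]
\begin{enumerate}
\item For every $H\ge1$,
\[
\cN_F\big(e^{-C(H_0+\mu_0H)}\big)\cap\B_{1/4}\in\Car_{d,0}(H,K),\qquad K\lesssim\min(B_0H_0^{d-1},K_1\mu_0).
\]
\item Let $m=d$ and $X=\{f_2=\dots=f_d=0\}$. For $x\in X\cap\B_{1/4}$ and $R\le1/4$,
\[
B_{f_1}(X,x,R)\lesssim H_0+\mu_0\log R^{-1}.
\]
For every injective analytic $\phi:\cD(0,2)\to X\cap\B_{1/4}$ and $\cD(s,R)\subset\cD(0,1)$,
\[
B_{f_1\circ\phi}(s,R)\lesssim H_0+\mu_0 .
\]
\end{enumerate}
\end{thmx}

In \cite{GSV} one has $d=m=2$ and $H_1\gg B_0$, so that $\mu_0\le H_0$. Even after this simplification, Theorem~\ref{thm:C} compares with \cite[Thms.~A and C]{GSV} as follows. Here $C_0=\log(K_1B_0^2H_0^2)$, and absolute constants are omitted.
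\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
 & \cite{GSV} & Theorem~\ref{thm:C}\\ \hline
depth $\log\eps^{-1}$ of the sublevel set & $HB_0^2H_0$ & $HH_0$\\
number of balls & $K_1B_0^2H_0^2$ & $B_0H_0$\\
Bernstein exponent on $X$ & $\max(\log R^{-1},C_0)B_0^2H_0$ & $H_0\log R^{-1}$\\
Bernstein exponent in charts & $C(f_2)C_0B_0^2H_0$ & $H_0$
\end{tabular}
\end{center}
The last line concerns one particular atlas in \cite{GSV}, and all injective charts here.

\begin{remark}
(1) Examples~\ref{ex:exponent} and~\ref{ex:count} show that, for $q\ge2$, the coefficients $\mu,\mu_0$ of $H$ and of $\log R^{-1}$, the bounds in charts, and the numbers $h_1\cdots h_q$ and $B_0H_0^{d-1}$ of balls cannot be lowered by more than a constant factor.

(2) A set in $\Car_{d,k}(H,K)$ has $(2k+2)$-dimensional content at most $Ke^{-2H}$. So \eqref{eq:T} at some depth is necessary for the conclusion of Theorem~\ref{thm:B}. One might hope to assume only that $\cE_F(h)$ contains no analytic set of dimension $k+1$, which suffices when $q=1$. Example~\ref{ex:nocurve} disproves this for $d=q=2$: the \L ojasiewicz exponent can then be exponential in $h$.
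\end{remark}

We mention the results closest to Theorem~\ref{thm:B}. The case $q=1$ is essentially the classical Cartan estimate; see \cite{Lev96}, and \cite{Zer07} for versions with Hausdorff content. For $q\ge2$ the size of $F$ alone does not control its zeros, by the example of Cornalba and Shiffman \cite{CS72}. For $m=q=d$, Li and Taylor \cite{LT96} count the zeros at which the Jacobian is large. In the same case, Buhovsky, I.~Polterovich, L.~Polterovich, Shelukhin and Stojisavljevi\'c \cite{BPPSS} bound by $Ch^d$ the number of zeros in the relatively compact components of $\cE_F(h)$. Binyamini and Novikov \cite{BN15} bound $|F|$ from below near a point in terms of multiplicity operators, with constants depending on the multiplicity. For polynomials with simply counted degrees there is the global \L ojasiewicz inequality of Ji, Koll\'ar and Shiffman \cite{JKS92}. The product $\mu$ has a counterpart in local algebra: by Hickel \cite{Hic10}, the multiplicity of an ideal is at most the product of the \L ojasiewicz exponents of its generic linear sections.

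The proof of Theorem~\ref{thm:B} has four steps: (a) build a cutoff function which is plurisubharmonic on a given set of small $2$-dimensional content; (b) combine it with slicing to get a Jensen inequality on analytic sets, and iterate this to bound the volume of all fibers over small values; (c) push a function with a logarithmic pole forward by the map, and apply the Schwarz lemma in the target; (d) reduce to $q$ functions by taking random linear combinations. Steps (a) and (b) are a quantitative form of the ideas of Chern, Levine and Nirenberg \cite{CLN69} and of the Oka inequality of Forn\ae ss and Sibony \cite{FS95}, where the critical dimension $2k+2$ appears for sets of Hausdorff measure zero. Step (c) adapts the characteristic polynomial method for proper maps, as used by P\l oski \cite{Plo88}, to a situation where the map need not be proper.

\section{Hausdorff Content and Plurisubharmonic Cutoffs}

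Let $dd^c=\frac i\pi\partial\bar\partial$, $\omega_l=\frac12dd^c|z_l|^2$ and $\omega=\sum_l\omega_l$. For a closed positive current $T$ of bidimension $(p,p)$ put
\[
\|T\|(U)=\int_UT\wedge\omega^p,\qquad \nu(T;x,r)=r^{-2p}\|T\|(B(x,r)).
\]
A \emph{$p$-chain} $X$ is a locally finite sum of irreducible analytic sets of dimension $p$ with positive integer coefficients. We identify it with its current of integration and denote its support by $|X|$. We use the following standard facts; see \cite{Chi89} and \cite[Ch.~III]{Dem}.

\begin{itemize}
\item (Lelong) $\nu(T;x,r)$ increases with $r$, and $\nu(X;x,r)\ge1$ if $x\in|X|$.
\item (Poincar\'e--Lelong) If $g$ vanishes identically on no component of $X$, then $X\cdot[g]:=dd^c(\log|g|\,X)$ is a $(p-1)$-chain with support $|X|\cap\{g=0\}$. Such products commute when all intersections have the expected dimension. For $G=(g_1,\dots,g_q)$ we write $[G=y]=[g_1-y_1]\cdots[g_q-y_q]$. For $q=d$ the multiplicities are the local degrees of $G$.
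\item (Slicing) The slice $X_{l,b}=X\cdot[z_l-b]$ is defined for all but countably many $b\in\C$. If $\gamma$ is a product of $p-1$ smooth positive $(1,1)$-forms, $U$ is a Borel set, and $db$ denotes area measure, then
\begin{equation}\label{eq:slice}
\int_UX\wedge\gamma\wedge\omega_l=\frac1\pi\int_\C\Big(\int_UX_{l,b}\wedge\gamma\Big)\,db .
\end{equation}
\item (Crofton) If $Z$ is a $k$-chain and $0\notin|Z|$, then $\nu(Z;0,t)$ is the average, over linear subspaces $\Pi$ of dimension $d-k$, of the number of points of $Z\cdot\Pi$ in $\B_t$.
\end{itemize}

Fix a smooth convex function $\kappa$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa'=1$ on $[1/8,\infty)$. Then $0\le\kappa'\le1$, $t-\frac18\le\kappa(t)\le t^+$, and for smooth real $\theta$
\begin{equation}\label{eq:kappa}
dd^c\kappa(\theta)\ge\kappa'(\theta)\,dd^c\theta .
\end{equation}

\begin{lemma}\label{lem:potential}
Let $E\subset\overline{\B_1}$ be compact with $\cH^2_\infty(E)<\eta\le1$. There is a smooth plurisubharmonic function $\psi$ such that $dd^c\psi\ge\omega$ at the points of $E$ and $|\psi|\le6\sqrt\eta$ on $\B_1$.
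\end{lemma}

\begin{proof}
Cover $E$ by finitely many balls $B(a_j,r_j)$ with $\sum r_j^2<\eta$. If some ball $B(z,t)$ contains a subfamily with $\sum r_j^2>t^2$, replace that subfamily by $B(z,t)$. This lowers both the sum and the number of balls, so the process stops. Discard the balls that miss $E$. We then have
\begin{equation}\label{eq:frostman}
\sum_{B(a_j,r_j)\subset B(z,t)}r_j^2\le t^2\qquad\text{for all }z,t.
\end{equation}
Put $t_j(z)=(|z-a_j|^2+r_j^2)^{1/2}$ and $\psi=4\sum r_j^2\log t_j$. Since
\begin{equation}\label{eq:hessian}
dd^c\log t_j\ge r_j^2t_j^{-4}\omega,
\end{equation}
$\psi$ is plurisubharmonic and $dd^c\psi\ge\omega$ on each $B(a_j,r_j)$. On $\B_1$ we have $t_j\le4$, so $\psi\le6\eta$. Moreover $B(a_j,r_j)\subset B(z,\sqrt2\,t_j(z))$, so \eqref{eq:frostman} gives
\[
\sum_jr_j^2\log^+\frac1{t_j(z)}=\int_0^1\sum_{t_j(z)<t}r_j^2\,\frac{dt}t\le\int_0^1\min(2t^2,\eta)\frac{dt}t\le\sqrt{2\eta}.\qedhere
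\]
\end{proof}

\begin{lemma}\label{lem:cutoff}
Let $E$ be relatively closed in $\B_1$ with $\cH^2_\infty(E\cap\overline{\B_{3/4}})\le c$. There is a smooth function $\varphi$, supported in $\overline{\B_{3/4}}$, such that $0\le\varphi\le1$, $\varphi\ge1/16$ on $\B_{1/2}$, and
\[
dd^c\varphi\ge0\ \text{ on }E,\qquad dd^c\varphi\ge\omega\ \text{ on }E\cap\B_{1/2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:potential} to $E\cap\overline{\B_{3/4}}$. For small $c$ we have $|3\psi|\le1/16$ on $\B_1$. The function $\theta=\frac12-|z|^2+3\psi$ is at most $0$ for $3/4\le|z|<1$, at least $3/16$ on $\B_{1/2}$, and at most $1$ on $\B_1$. Also $dd^c\theta\ge\omega$ on $E\cap\overline{\B_{3/4}}$. By \eqref{eq:kappa}, $\varphi=\kappa(\theta)$ has the required properties.
\end{proof}

The same device shows that a small set of hyperplanes can be ignored when the volume of a chain is computed by slicing.

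\begin{lemma}\label{lem:hyperplanes}
Let $\cB_1,\dots,\cB_d\subset\C$ be compact sets of area at most $c$, and let $Y$ be an $n$-chain in $\B_1$, $n\ge1$. Then
\[
\|Y\|(\B_{1/2})\le\frac2\pi\sum_{l=1}^d\int_{\C\setminus\cB_l}\|Y_{l,b}\|(\B_1)\,db .
\]
\end{lemma}

\begin{proof}
For compact subsets of $\C$, area and $\cH^2_\infty$ are comparable. Let $\psi_l$ be given by Lemma~\ref{lem:potential}, in one variable, for $\cB_l\cap\overline{\cD(0,1)}$. Put $\theta=\frac12-|z|^2+4\sum\psi_l(z_l)$. For small $c$, as above, $\kappa(\theta)$ has compact support in $\B_1$ and $\kappa'(\theta)=1$ on $\B_{1/2}$. On $\B_1$,
\[
dd^c\theta\ge2\omega-4\sum_l1_{\{z_l\notin\cB_l\}}\omega_l .
\]
Since $Y$ is closed, $\int Y\wedge\omega^{n-1}\wedge dd^c\kappa(\theta)=0$. Hence \eqref{eq:kappa} gives
\[
2\|Y\|(\B_{1/2})\le4\sum_l\int_{\B_1\cap\{z_l\notin\cB_l\}}Y\wedge\omega^{n-1}\wedge\omega_l ,
\]
and we conclude by \eqref{eq:slice}.
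\end{proof}

\section{Jensen's Inequality on Analytic Sets}

We first compare the zeros of $g$ on an analytic set with the mass of a truncation of $\log|g|$. The constants do not depend on the analytic set.

\begin{prop}\label{prop:compare}
For $1\le p\le d$ there is $c_p>0$ with the following property. Let $X$ be a $p$-chain in $\B_1$, and let $E\subset|X|$ be relatively closed with $\cH^{2p}_\infty(E\cap\overline{\B_{3/4}})\le c_p$.
\begin{enumerate}
\item If $E=|X|$, then $|X|$ does not meet $\B_{2^{-p}}$.
\item Let $g$ be analytic on $\B_1$ and vanish identically on no component of $X$. Let $v\ge\log|g|$ be a smooth plurisubharmonic function on $\B_1$ with $v=\log|g|$ on $|X|\setminus E$. Then
\[
\|X\cdot[g]\|(\B_{2^{-p}})\lesssim\|X\wedge dd^cv\|(\B_1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $p$. For $p=1$ take $\varphi$ from Lemma~\ref{lem:cutoff}. In case (1) we have $0=\int_Xdd^c\varphi\ge\|X\|(\B_{1/2})$. In case (2),
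\[
\int\varphi\,\big(X\cdot[g]-X\wedge dd^cv\big)=\int_X(\log|g|-v)\,dd^c\varphi\le0,
\]
because $\log|g|-v$ is nonpositive and vanishes on $|X|\setminus E$, while $dd^c\varphi\ge0$ on $E$. This gives (2) with constant $16$.

Let $p\ge2$. Cover $E\cap\overline{\B_{3/4}}$ by finitely many balls $B(a_j,r_j)$ with $\sum r_j^{2p}\le2c_p$, and put
\[
\sigma_l(b)=\sum_{j:\,|a_{j,l}-b|\le r_j}r_j^{2p-2},\qquad\cB_l=\{b\in\C:\sigma_l(b)\ge c_{p-1}\}.
\]
The set $\cB_l$ is compact. Since $\int\sigma_l\,db\le2\pi c_p$, its area is at most $2\pi c_p/c_{p-1}$. Choose $c_p$ so small that Lemma~\ref{lem:hyperplanes}, rescaled to $\B_{2^{1-p}}$, applies. For almost every $b\notin\cB_l$, the chain $X_{l,b}$ and the set $E\cap\{z_l=b\}$ satisfy the hypothesis with $p-1$ in place of $p$.

In case (1), these slices miss $\B_{2^{1-p}}$ by induction, so $\|X\|(\B_{2^{-p}})=0$ by Lemma~\ref{lem:hyperplanes}. In case (2), let $Y=X\cdot[g]$. For all but countably many $b$, the function $g$ vanishes identically on no component of $X_{l,b}$, and $Y_{l,b}=X_{l,b}\cdot[g]$. By Lemma~\ref{lem:hyperplanes}, the induction hypothesis, and \eqref{eq:slice},
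\begin{align*}
\|Y\|(\B_{2^{-p}})&\lesssim\sum_l\int_{\C\setminus\cB_l}\|Y_{l,b}\|(\B_{2^{1-p}})\,db\\
&\lesssim\sum_l\int_\C\|X_{l,b}\wedge dd^cv\|(\B_1)\,db=\pi\|X\wedge dd^cv\|(\B_1).\qedhere
\end{align*}
\end{proof}

Applying part (1) to a component through $x$, after rescaling, we recover a familiar lower bound.

\begin{cor}\label{cor:content}
If an analytic subset $V$ of $B(x,r)$ has dimension at least $p\ge1$ at $x$, then $\cH^{2p}_\infty(V)\gtrsim r^{2p}$.
\end{cor}

The mass of $X\wedge dd^cv$ is controlled by the following standard variant of the Chern--Levine--Nirenberg inequality.

\begin{lemma}\label{lem:CLN}
Let $X$ be a $p$-chain in $B(x,R)$, $p\ge1$, and let $v$ be smooth and plurisubharmonic there, with $-h\le v\le0$. For $r\le R/e$,
\[
\nu(X\wedge dd^cv;x,r)\lesssim\frac h{\log(R/r)}\,\nu(X;x,R).
\]
\end{lemma}

\begin{proof}
Take $x=0$. Let $\ell=\frac12\log(|z|^2+r^2)$, $\varphi=\kappa(\log R-\ell)$ and $S=X\wedge(dd^c\ell)^{p-1}$. Then $\varphi$ has compact support in $\B_R$ and $dd^c\varphi\ge-dd^c\ell$. Therefore
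\[
\int\varphi\,dd^cv\wedge S=\int v\,dd^c\varphi\wedge S\le h\int_{\B_R}X\wedge(dd^c\ell)^p=\frac{h\,\|X\|(\B_R)}{(R^2+r^2)^p}\le h\,\nu(X;0,R).
\]
The second equality follows from Stokes' theorem; see \cite[Ch.~III, \S5]{Dem}. On $\B_r$ we have $\varphi\ge\frac12\log(R/r)$, and $dd^c\ell\ge\omega/(4r^2)$ as in \eqref{eq:hessian}. So the left side is $\gtrsim\log(R/r)\,\nu(X\wedge dd^cv;0,r)$.
\end{proof}

We now iterate these two estimates. For $G=(g_1,\dots,g_q)$ write $G_j=(g_1,\dots,g_j)$.

\begin{prop}\label{prop:fibers}
Let $G:\B_1\to\C^q$ be analytic with $|G|\le1$. Let $L\ge L_0$, $\rho=e^{-L/(40d)}$ and $e^{-L}\ge\eps_1\ge\dots\ge\eps_q>0$. Assume that
\begin{equation}\label{eq:TG}
\cH^{2(d-j+1)}_\infty\big(\{z\in\B_{3/4}:|G_j(z)|\le2\eps_j\}\big)\le2e^{-L},\qquad j=1,\dots,q .
\end{equation}
Then for $|y|\le\eps_q$ the fiber $Z_y=[G=y]$ is a $k$-chain in $\B_{2/3}$, possibly zero, and
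\[
\nu(Z_y;x,\rho)\lesssim\prod_{j=1}^q\frac{\log(1/\eps_j)}L,\qquad x\in\B_{3/5}.
\]
\end{prop}

\begin{proof}
Write $y^{(j)}=(y_1,\dots,y_j)$. The set $\{G_j=y^{(j)}\}\cap\B_{3/4}$ lies in the set in \eqref{eq:TG}. By Corollary~\ref{cor:content}, it has dimension exactly $d-j$ at each of its points in $\B_{2/3}$, provided $L_0$ is large. So $X_0=\B_{2/3}$ and $X_j=X_{j-1}\cdot[g_j-y_j]$ are well defined chains, and $X_q=Z_y$.

Let $r_j=\rho^{(j+1)/(q+1)}$. For large $L_0$ we have $r_0\le1/20$, so $B(x,r_0)\subset\B_{2/3}$ and $\nu(X_0;x,r_0)=1$. Fix $j\ge1$, and put $p=d-j+1$ and $g=(g_j-y_j)/2$, so that $|g|\le1$. Let $v$ be a regularized maximum of $\log|g|$ and $\log(\eps_j/4)$. It is smooth and plurisubharmonic, it satisfies
\[
\max\big(\log|g|,\log(\eps_j/4)\big)\le v\le0,
\]
and it equals $\log|g|$ where $|g|>\eps_j/2$. On the set $E=|X_{j-1}|\cap\{|g|\le\eps_j/2\}$ we have $|G_j|\le2\eps_j$. After $B(x,2^pr_j)$ is rescaled to the unit ball, the $2p$-dimensional content of $E$ in that ball is thus at most $2e^{-L}\rho^{-2d}\le c_p$. Proposition~\ref{prop:compare} and Lemma~\ref{lem:CLN} give
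\[
\nu(X_j;x,r_j)\lesssim\nu(X_{j-1}\wedge dd^cv;x,2^pr_j)\lesssim\frac{\log(1/\eps_j)}L\,\nu(X_{j-1};x,r_{j-1}),
\]
because $\log(r_{j-1}/(2^pr_j))\gtrsim L$. Multiply these inequalities and use $r_q=\rho$.
\end{proof}

\section{Direct Images and Lower Bounds}

Next we turn a volume bound for all fibers over small values into a pointwise lower bound.

\begin{prop}\label{prop:lower}
Let $G:\B_1\to\C^q$ be analytic, and let $E=\{|G|\le\eps\}$ satisfy $\cH^{2k+2}_\infty(E)\le c$. Suppose that for $|y|\le\eps$ the fiber $Z_y=[G=y]$ is a $k$-chain with $\|Z_y\|(\B_1)\le N$, where $N\ge1$. Then
\[
\log\frac\eps{|G(0)|}\le CN+4U,\qquad U:=\int_0^1\nu(Z_0;0,t)\frac{dt}t .
\]
\end{prop}

\begin{proof}
If $G(0)=0$, then $U=\infty$. So we may assume that $y_0=G(0)$ satisfies $0<|y_0|<\eps/4$.

\emph{Step 1: choice of a plane.} For a linear subspace $\Pi$ of dimension $q$, let $n_\Pi(y)$ be the number of solutions of $G=y$ in $\Pi\cap\B_1$, with multiplicity. Given $c'>0$, and provided $c$ is small enough, we claim that some $\Pi$ satisfies:
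\begin{enumerate}
\item[(i)] $\cH^2_\infty(E\cap\Pi)\le c'$;
\item[(ii)] the average of $n_\Pi$ over $\{|y|<\eps\}$ is at most $4N$;
\item[(iii)] $\sum\log(1/|a|)\le4U$, where $a$ runs over the zeros of $G$ in $\Pi\cap\B_1$, with multiplicity.
\end{enumerate}
For $k=0$ take $\Pi=\C^d$. Otherwise choose $\Pi$ at random. By Crofton's formula and Markov's inequality, each of (ii) and (iii) fails with probability at most $1/4$. For (i), fix $\delta>0$ with $9\delta^2\le c'/2$, and cover $E$ by balls $B(a_j,r_j)$ with $\sum r_j^{2k+2}\le2c$. For small $c$ all $r_j\le\delta$. The balls with $|a_j|\le2\delta$ lie in $\B_{3\delta}$. Each of the others meets $\Pi$ with probability $\lesssim(r_j/\delta)^{2k}$, so the sum of $r_j^2$ over those that do has expectation $\lesssim c\,\delta^{-2k}$. For small $c$, (i) therefore also fails with probability at most $1/4$. This proves the claim.

\emph{Step 2: the direct image.} From now on we work in $\Pi\cong\C^q$. Take $c'$ small. By (i) and Corollary~\ref{cor:content}, for $|y|\le\eps$ all solutions of $G=y$ in $\B_{7/8}$ are isolated. Let $\varphi$ be given by Lemma~\ref{lem:cutoff} for $E\cap\Pi$. Let $0\le\chi\le1$ be a fixed smooth function, supported in $\B_{1/2}$ and equal to $1$ on $\B_{1/4}$. For a suitable constant $C_1$, the function
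\[
\Phi(a)=\chi(a)\log|a|+C_1\varphi(a)
\]
is plurisubharmonic on $\Omega=\{|G|<\eps\}$. It is supported in $\overline{\B_{3/4}}$ and satisfies $\log|a|\le\Phi(a)\le C_1$ on $\B_1$. For $|y|<\eps$ define
\[
w(y)=\sum_{G(a)=y}\Phi(a),
\]
where the solutions are counted with multiplicity.

The function $w$ is plurisubharmonic. Indeed, the fiber over a given $y_1$ has finitely many points in $\overline{\B_{3/4}}$. They have disjoint neighborhoods $U_i\subset\Omega$ on which $G$ is a finite branched covering of a small ball $V$ centered at $y_1$. By compactness, for $y$ near $y_1$ all solutions in $\overline{\B_{3/4}}$ lie in $\bigcup U_i$. The contribution of each $U_i$ is continuous with values in $[-\infty,\infty)$, and is plurisubharmonic off the branch locus. Hence it is plurisubharmonic on $V$.

Since $w\le C_1n_\Pi$, the submean value property and (ii) give
\begin{equation}\label{eq:wupper}
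w(y)\le CN\qquad\text{for }|y|<3\eps/4 .
\end{equation}

\emph{Step 3: the pole.} Take $y_1=y_0$ above, and let $U_0\subset\B_{1/4}$ be the neighborhood of $a=0$. For a linear form $\ell$ of norm one, the product $P_\ell(y)=\prod\ell(a)$ over the solutions $a\in U_0$ of $G(a)=y$ is analytic on $V$. It is bounded by $1$ and vanishes at $y_0$, so $\log|P_\ell(y)|\le\log|y-y_0|+O(1)$ uniformly in $\ell$. The average of $\log|\ell(a)|$ over $\ell$ is $\log|a|$ plus a constant. The other $U_i$ contribute an amount that is bounded above. It follows that
\[
w(y)\le\log|y-y_0|+O(1)\qquad\text{as }y\to y_0 .
\]
The size of this $O(1)$ does not matter. On each complex line through $y_0$, the function $w-\log|y-y_0|$ extends subharmonically across $y_0$. The maximum principle and \eqref{eq:wupper} then give
\[
w(y)\le CN+\log\frac{2|y-y_0|}\eps,\qquad|y-y_0|<\eps/2 .
\]
Put $y=0$. Since $\Phi(a)\ge\log|a|$, (iii) gives $w(0)\ge-4U$, and the proposition follows.
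\end{proof}

\section{Bernstein Exponent and Valency}

That bounded valency implies a Bernstein inequality is known from \cite{RY97}. We need a version in several variables which involves only the values on one circle. It follows quickly from Cartan's identity. Here $\cH^s$ is Hausdorff measure, so $\cH^0$ counts points.

\begin{lemma}\label{lem:valency}
Let $g$ be nonconstant and analytic on $\B_2\subset\C^p$, and let $M=\sup_{\B_{1/4}}|g|$. If $\cH^{2p-2}(\{g=b\}\cap\B_{3/2})\le n$ whenever $|b|=M$, then $B_g(0,1)\lesssim n$.
\end{lemma}

\begin{proof}
The plurisubharmonic function
\[
w=\log^+\frac{|g|}M=\int_0^{2\pi}\log\Big|\frac gM-e^{i\theta}\Big|\,\frac{d\theta}{2\pi}
\]
is nonnegative and vanishes on $\B_{1/4}$. The current $dd^cw$ is the average of the divisors $[g-Me^{i\theta}]$. All but countably many of these are reduced, so $\|dd^cw\|(\B_{3/2})\lesssim n$. By Jensen's formula, the mean of $w$ over $\partial\B_{3/2}$ equals $\int_{1/4}^{3/2}\nu(dd^cw;0,t)\,dt/t\lesssim n$. Since $w\ge0$, its Poisson majorant gives $\sup_{\B_1}w\lesssim n$.
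\end{proof}

\section{Refinement of the Assumption \texorpdfstring{\eqref{eq:T}}{(1.1)}}

We show that $q$ random linear combinations of the $f_i$ inherit the transversality condition, in the form needed for Proposition~\ref{prop:fibers}.

\begin{lemma}\label{lem:generic}
Assume \eqref{eq:T}. Let $A$ be the random matrix of Theorem~\ref{thm:B}, and put $G=AF$ and $\eps_j=e^{-(d+2)h_j}$. Then $|G|\le|F|$, and \eqref{eq:TG} holds with probability at least $9/10$.
\end{lemma}

\begin{proof}
The first claim holds because $\|A\|\le1$. If $F(x)\ne0$, the variables $g_i(x)/|F(x)|$ are independent and have bounded densities on $\C$. Hence
\begin{equation}\label{eq:smallball}
\mathbb P\big(|G_j(x)|\le t\big)\lesssim(t/|F(x)|)^{2j}.
\end{equation}
Fix $j$, and cover $\B_{3/4}$ by $\lesssim\eps_j^{-2d}$ balls $B(x,\eps_j)$ with centers in $\B_{3/4}$. By Cauchy's estimates, $F$ and $G$ are $C$-Lipschitz on $\B_{3/4}$. Suppose that $B(x,\eps_j)$ contains a point of
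\[
S_j=\{z\in\B_{3/4}:|G_j(z)|\le2\eps_j\}\setminus\cE_F(h_j).
\]
Then $|F(x)|\ge e^{-h_j}/2$ and $|G_j(x)|\le C\eps_j$. By \eqref{eq:smallball}, the sum of $\eps_j^{2(d-j+1)}$ over the balls whose centers satisfy these two inequalities has expectation
\[
\lesssim\eps_j^{-2d}\,(\eps_je^{h_j})^{2j}\,\eps_j^{2(d-j+1)}=\eps_j^2e^{2jh_j}\le e^{-4L}.
\]
So $\cH^{2(d-j+1)}_\infty(S_j)\le e^{-L}$ outside an event of probability $\lesssim e^{-3L}$. Combine this with \eqref{eq:T}, sum the probabilities over $j$, and take $L_0$ large.
\end{proof}

\section{Proofs of Theorems A, B, C}

We begin with the Cartan estimate.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $A$ such that $G=AF$ satisfies \eqref{eq:TG}, with $\eps_j$ as in Lemma~\ref{lem:generic}. Let $Z_y=[G=y]$ and $Z=Z_0$.

(1) By Proposition~\ref{prop:fibers},
\begin{equation}\label{eq:fibers}
\nu(Z_y;x,\rho)\le\mu':=C\mu\qquad\text{for }|y|\le\eps_q,\ x\in\B_{3/5}.
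\end{equation}
Condition \eqref{eq:TG} remains true when $L$ is replaced by $L_0$. Apply Proposition~\ref{prop:fibers} with that value, and cover $\B_{3/5}$ by a bounded number of balls of radius $e^{-L_0/(40d)}$. This gives $\|Z\|(\B_{3/5})\lesssim h_1\cdots h_q$.

(2) Apply Proposition~\ref{prop:lower} to $\zeta\mapsto G(z+\rho\zeta)$, with $\eps=\eps_q$ and $N=\mu'$. Its content hypothesis holds because $2e^{-L}\rho^{-2d}$ is small. Since $|F|\ge|G|$, this proves the first inequality. For the second, note that $\nu(Z;z,t)\le\mu'$ for $t\le\rho$, and $\nu(Z;z,t)=0$ for $t\le\dist(z,Z)$.

(3) Let $\cN$ be the set in question. If $C$ is large, then (2) gives
\begin{equation}\label{eq:near}
\dist(z,Z)<\rho e^{-H}/2\qquad\text{for }z\in\cN .
\end{equation}
Take a maximal $e^{-H}$-separated set $\{z_i\}\subset\cN$, so that the balls $B(z_i,e^{-H})$ cover $\cN$. Let $z_i'\in Z$ be nearest to $z_i$. As $\rho\le1/20$, the balls $B(z_i',e^{-H}/20)$ are disjoint and lie in $\B_{3/5}$. By Lelong's bound each carries mass at least $(e^{-H}/20)^{2k}$. So their number is $\lesssim e^{2kH}\|Z\|(\B_{3/5})$.

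(4) We follow the usual proof of the Cartan--Boutroux lemma. Let $s=e^{-H}R$. Call $z\in B(x,R)$ bad if $\nu(Z;z,t)>\mu'(t/s)^\alpha$ for some $t\le s$. If $z$ is not bad, then
\[
\int_0^\rho\nu(Z;z,t)\frac{dt}t\le\mu'\big(\alpha^{-1}+\log(\rho/s)\big),
\]
and (2) gives the desired estimate. By Vitali's lemma there are disjoint balls $B(z_i,t_i)\subset B(x,2R)$, with $\nu(Z;z_i,t_i)>\mu'(t_i/s)^\alpha$, such that the balls $B(z_i,5t_i)$ cover the bad set. Then
\[
\mu's^{-\alpha}\sum_it_i^{2k+\alpha}\le\|Z\|(B(x,2R))\le\mu'(2R)^{2k},
\]
which is the required bound on the content.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We keep the notation of the previous proof. Note that $|F|=|f_1|\le1$ on $X$.

(1) Let $R'=\min(R/4,\rho/2)$. By Corollary~\ref{cor:content}, the set $X\cap B(x,R')$ has $(2k+2)$-dimensional content $\gtrsim R'^{\,2k+2}$. So it is not contained in the exceptional set of Theorem~\ref{thm:B}(4), taken with radius $R'$, $\alpha=2$, and $H$ a large constant. Hence
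\[
\sup_{X\cap B(x,R/4)}\log|f_1|\ge-C\big(h_q+\mu+\mu\log^+(\rho/R)\big).
\]
This proves (1), since $\log|f_1|\le0$ on $B(x,R)$.

(2) If $B(s,R)\subset\B_1$, then $B(s,2R)\subset\B_2$, and $t\mapsto\phi(s+Rt)$ satisfies the same hypotheses as $\phi$. So it suffices to bound $B_g(0,1)$, where $g=f_1\circ\phi$. Let $M=\sup_{\B_{1/4}}|g|$. If $M\ge\eps_q$, then $B_g(0,1)\le(d+2)h_q$. We may therefore assume that $M<\eps_q$ and that $g$ is nonconstant. Then $\phi(\B_{1/4})\subset\cE_F(h_q)$, so
\begin{equation}\label{eq:smallchart}
\cH^{2p}_\infty(\phi(\B_{1/4}))\le e^{-L}.
\end{equation}
On $X$ we have $G=f_1a$, where $a$ is the first column of $A$ and $|a|\le1$. Hence
\begin{equation}\label{eq:level}
\phi(\{g=b\})\subset|Z_{ba}|,\qquad|ba|\le\eps_q,\qquad\text{whenever }|b|=M .
\end{equation}

Suppose first that $\phi$ satisfies the two-sided Lipschitz condition. The left side of \eqref{eq:smallchart} is then $\gtrsim\sigma^{2p}$, which forces $\sigma<\rho$. Split $\B_{3/2}$ into $\lesssim\Lambda^{2p}$ pieces, each of which $\phi$ maps into a ball of radius $\sigma$ centered in $\B_{1/2}$. By \eqref{eq:fibers}, the part of $Z_{ba}$ in such a ball has volume $\lesssim\mu\sigma^{2k}$. Since $\phi^{-1}$ is $\sigma^{-1}$-Lipschitz, \eqref{eq:level} gives $\cH^{2k}(\{g=b\}\cap\B_{3/2})\lesssim\Lambda^{2p}\mu$. Now apply Lemma~\ref{lem:valency}.

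Next suppose that $p=1$ and $\phi$ is injective. Let $\Delta(t)=\sup_{|\zeta|<t}|\phi(\zeta)-\phi(0)|$, so that $\Delta(2)\le1$. We claim that $\Delta(3/2)<\rho$. Otherwise the three circles theorem gives $\Delta(1/8)\ge\rho^{10}$, because $\log16<10\log(4/3)$. Some coordinate $\phi_l$ then has $|\phi_l'|\gtrsim\rho^{10}$ at a point of $\cD(0,1/8)$. By Bloch's theorem, $\phi_l(\cD(0,1/4))$ contains a disk of radius $\gtrsim\rho^{10}$. So the left side of \eqref{eq:smallchart} is $\gtrsim\rho^{20}\ge e^{-L/2}$, a contradiction. Thus $\phi(\cD(0,3/2))\subset B(\phi(0),\rho)$. By \eqref{eq:fibers}, \eqref{eq:level} and injectivity, $g=b$ has at most $\mu'$ solutions in $\cD(0,3/2)$ when $|b|=M$. Lemma~\ref{lem:valency} finishes the proof.
\end{proof}

For Theorem~\ref{thm:C} we recall the classical Cartan estimate in the following form. If $|f|\le1$ on $\B_1$ and $\sup_{\B_{5/8}}|f|\ge e^{-B}$ with $B\ge1$, then
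\begin{equation}\label{eq:classical}
\cH^{2d}_\infty\big(\cE_f(CBL)\big)\le e^{-L}\qquad\text{for all }L\ge1 .
\end{equation}
This follows from the one-variable estimate \cite[Lecture~11]{Lev96}, applied on each complex line through a point of $\B_{5/8}$ where $|f|\ge e^{-B}/2$, and integration in polar coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $S=\max_i\sup_{\B_{1/2}}|f_i|$ and $\tilde F(z)=F(z/2)/(S\sqrt m)$, so that $|\tilde F|\le1$ on $\B_1$. Since $K_1$ balls of radius $e^{-H_1}$ cannot cover $\B_{1/2}$, we have $e^{-H_0}\le S\sqrt m\le\sqrt m$. Put $h=H_0+\log m$. The set $\cE_{\tilde F}(h)$ is covered by $K_1$ balls of radius $2e^{-H_1}$, so its $2$-dimensional content is at most $e^{-H_1/2}$.

Choose $i$ and $x\in\B_{1/4}$ with $\sup_{B(x,1/4)}|f_i|\ge S/2$. By the definition of $B_0$ we have $\sup_{B(x,1/16)}|f_i|\ge e^{-B_0}S/2$. So \eqref{eq:classical} applies to the $i$-th component of $\tilde F$, with $B\lesssim B_0$. It follows that for every $L\in[L_0,H_1/2]$ the map $\tilde F$ satisfies \eqref{eq:T} with
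\[
q=d,\qquad h_1=\min(CB_0L,h),\qquad h_2=\dots=h_d=h .
\]
For $L=H_1/2$ we get $\mu\lesssim\mu_0$, and part (2) follows from Theorem~\ref{thm:A}. For $L=L_0$ we get $h_1\cdots h_d\lesssim B_0H_0^{d-1}$.

To prove (1), choose $A$ such that Theorem~\ref{thm:B} holds for both values of $L$. Then $Z$ has $\lesssim B_0H_0^{d-1}$ points in $\B_{3/5}$. Let $\rho$ correspond to $L=H_1/2$, and let $\cN$ be the set in (1), dilated by the factor $2$. Since $|\tilde F(z)|\le e^{H_0}|F(z/2)|$, \eqref{eq:near} shows that every point of $\cN$ is within $\rho e^{-H}/2$ of a point of $Z$. This gives $K\lesssim B_0H_0^{d-1}$. Moreover, $\cN$ is covered by $K_1$ balls of radius $2e^{-H_1}\le\rho/4$. So the points of $Z$ that are needed lie in at most $K_1$ balls $B(x,\rho)$ with $x\in\cN$. Each of these contains $\lesssim\mu_0$ points of $Z$, whence $K\lesssim K_1\mu_0$.
\end{proof}

We now show that the estimates are sharp. The first example is modeled on the familiar extremal systems for the \L ojasiewicz inequality (see \cite{JKS92}), with an extra branch as in the example of \cite{GSV}.

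\begin{example}\label{ex:exponent}
Let $q\ge2$, $L\ge L_0$, and let $2\le n_1\le\dots\le n_q$ be integers with product $n$. Put
\[
P_j=z_j^{n_j}-e^{-Ln_j}z_{j+1}\quad(j<q),\qquad P_q=z_q^{n_q},
\]
\[
F=\frac1{2d}\,(P_q,\;z_1P_1,\;P_2,\dots,P_{q-1}).
\]
If $|F|<e^{-2Ln_j}$, then $|z_i|\le2e^{-L}$ for all $i\le j$. So $\cE_F(2Ln_j)$ has $2(d-j+1)$-dimensional content $\lesssim e^{-2L}$. Thus \eqref{eq:T} holds with $h_j=2Ln_j$, and $\mu=2^qn$.

The set $X$ is the union of two smooth pieces,
\[
X_1=\{P_1=\dots=P_{q-1}=0\},\qquad X_2=\{z_1=P_2=\dots=P_{q-1}=0\}.
\]
On $X_1$, $f_1$ is a constant multiple of $z_1^n$. On $X_2$, it is a constant multiple of $z_2^{n/n_1}$. In the rest of this paragraph $O(1)$ may depend on the example. The set $\cN_F(e^{-T})$ contains the part of $X_1\cap\B_{1/2}$ where $\log|z_1|<-T/n-O(1)$. Hence it can lie in $\Car_{d,k}(H,K)$, with $K$ fixed, only if $T\ge nH-O(1)$. A small chart of $X_1$ at the origin, with coordinates $z_1,z_{q+1},\dots,z_d$, has Bernstein exponent $n\log4$. Finally, for small $R$ let $x\in X_1$ have $z_1=R/2$ and $z_{q+1}=\dots=z_d=0$. The ball $B(x,R/4)$ misses $X_2$, while $B(x,R)$ contains a point of $X_2$ with $z_2=R/2$. Therefore
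\[
B_{f_1}(X,x,R)\ge(n-n/n_1)\log R^{-1}-O(1).
\]

For Theorem~\ref{thm:C}, take $q=d$ and $n_2=\dots=n_d$, and add $f_2$ to each of the other components. This changes neither $X$ nor $f_1|_X$, and it changes $|F|$ by a bounded factor. Every component now equals $z_1^{n_1+1}/(2d)$ on the $z_1$-axis, so $B_0\lesssim n_1$ by \eqref{eq:classical} and the three circles theorem. Also \eqref{eq:GSV} holds with $H_0=3Ln_d$, $H_1=L/2$ and $K_1=1$. Hence $\mu_0\lesssim n$.

The terms $h_q$ and $H_0$ are needed as well. For $F=\frac12(e^{L(z_1-1)/3},z_2)$ the set $\cN_F(e^{-L})$ is empty, so we may take $\mu=\mu_0=1$. But $B_{f_1}(X,0,1/4)=L/16$.
\end{example}

\begin{example}\label{ex:count}
Let $n_1\le\dots\le n_q$, $a=1/(8d)$, and $f_j=(z_j^{n_j}-a^{n_j})/(2d)$ for $j=1,\dots,q$. If $|\zeta^n-a^n|<ra^n/2$ with $r<1$, then $\zeta$ is within $r$ of a root. It follows that \eqref{eq:T} holds with $L=L_0$ and $h_j=Cn_j$. The zero set consists of $n_1\cdots n_q$ parallel $k$-planes meeting $\B_{1/4}$. For large $H$, covering it in $\B_{1/2}$ requires $K\gtrsim n_1\cdots n_q\gtrsim h_1\cdots h_q$.

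For Theorem~\ref{thm:C}, take $q=d$ and $n_2=\dots=n_d$ large, and add $f_1$ to the other components. Then $B_0\lesssim n_1$, and \eqref{eq:GSV} holds with $H_0=Cn_d$, $H_1=n_d$ and $K_1=n_1\cdots n_d$. So $K\gtrsim B_0H_0^{d-1}$ is required.
\end{example}

The last example shows that small content cannot be replaced by the absence of analytic curves.

\begin{example}\label{ex:nocurve}
For each large odd $n$ we construct $F:\B_1\subset\C^2\to\C^2$, with $|F|\le1$, and $h\lesssim n$ such that:
\begin{enumerate}
\item[(a)] the origin is an isolated zero of $F$, and $|F|$ vanishes there to order $M=\lfloor e^{n/50}\rfloor$ along a smooth curve;
\item[(b)] $\cE_F(h)$ contains no closed analytic curve of $\B_{3/4}$ that meets $\B_{1/2}$.
\end{enumerate}

Let $T_n(\cos\theta)=\cos n\theta$ be the Chebyshev polynomial. Recall that
\[
\sinh(n|\Im\theta|)\le|T_n(\cos\theta)|\le\cosh(n\Im\theta).
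\]
So $|T_n|>200$ on and outside the ellipse $\Gamma=\{\cos\theta:\Im\theta=6/n\}$. This ellipse lies in the strip $|\Im\zeta|<8/n$, which $\beta(\zeta)=\tanh(\pi n\zeta/32)$ maps conformally onto the unit disk. Since $\beta(1/8)\ge1-2e^{-\pi n/128}$, we have $\beta(1/8)^M\ge1/2$. Define
\[
g_1(z,w)=\frac1{2\pi i}\oint_\Gamma\beta(\zeta)^M\,\frac{T_n(\zeta)-T_n(z)}{\zeta-z}\,\frac{d\zeta}{T_n(\zeta)-100w},\qquad g_2=100w-T_n(z).
\]
The map $(g_1,g_2)$ and its differential are bounded by $e^{C_1n}$ on $\B_1$. Put $F=e^{-C_1n}(g_1,g_2)$ and $h=3C_1n$. On the curve $\{g_2=0\}\cap\B_1$ the point $z$ lies inside $\Gamma$, and Cauchy's formula gives $g_1=\beta(z)^M$. As $T_n(0)=0$, this proves (a).

Suppose that $W$ is a curve as in (b), so that $|g_1|,|g_2|<e^{-2C_1n}$ on $W$. Let $\sinh\tau=51$ and
\[
\Omega=\{\cos\theta:\ \pi/3<\Re\theta<2\pi/3,\ |\Im\theta|<\tau/n\}.
\]
A point $(z,w)\in W\cap\B_{1/2}$ has $|z|<1/2$ and $|T_n(z)|<51$, so $z\in\Omega$. Every $(z,w)\in W$ with $z\in\Omega$ has $|z|^2<0.26$ and $|w|<0.52$, and hence stays in a compact subset of $\B_{3/4}$. The projection of $W\cap\{z\in\Omega\}$ to the connected set $\Omega$ is therefore proper and finite, and so it is onto. In particular $W$ contains a point with $z=1/8$. That point is within $e^{-2C_1n}$ of the point of $\{g_2=0\}$ with $z=1/8$, so $|g_1|\ge1/2-e^{-C_1n}$ there. This contradiction proves (b).
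\end{example}

\end{document}
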